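\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.15in]{geometry}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\E}{\mathbb E}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{\bfseries Lower Bounds for the Variance of Coefficients of $L$-functions in Short Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sums of the Dirichlet coefficients of $L(s)^z$ and of $L'(s)/L(s)$ over the
intervals $(x,x+x/T]$, where $x$ is an arbitrarily large power of $T$. We prove lower bounds
of the expected order for their variance, on logarithmic average over $x$. The $L$-function
may have any degree, and $z$ may be any complex number outside a null subset of $[0,\infty)$.
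No hypothesis on the zeros and no moment of the $L$-function is used. Special cases include
the M\"obius function of any number field and the von Mangoldt function of any cuspidal
representation of $\operatorname{GL}_d(\mathbb A_{\mathbb Q})$.
\end{abstract}

\section{INTRODUCTION}

A basic question about an arithmetic function $f$ is how much its sums over short intervals
fluctuate. For $T$ large and $0<\alpha<\beta$, this is measured by
$$
\mathcal V_f(\alpha,\beta)=\int_{T^\alpha}^{T^\beta}
\Big|\sum_{x<n\le x+x/T}f(n)-M(x)\Big|^2\,\frac{dx}{x^2},
$$
where $M(x)$ is a smooth main term. For the M\"obius and von Mangoldt functions, the
predictions of Good--Churchhouse \cite{GC} and Goldston--Montgomery \cite{GM} take the
following form.

\begin{conj}\label{conj}
Let $1\le\alpha<\beta$. With $M(x)=0$ and $M(x)=x/T$ respectively, we have
$$
\mathcal V_\mu(\alpha,\beta)\sim\frac{6}{\pi^2}(\beta-\alpha)\frac{\log T}{T}
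\quad\text{and}\quad
\mathcal V_\Lambda(\alpha,\beta)\sim(\beta-\alpha)\frac{(\log T)^2}{T}
\quad\text{as}\quad T\to\infty .
$$
\end{conj}

We consider the same question for the class $\mathcal S$ of functions
$$
L(s)=\exp\Big(\sum_{n\ge2}\frac{b(n)}{n^s}\Big)\qquad(\Re s>1)
$$
with the following two properties.
\begin{enumerate}
\item[(i)] The coefficients $b(n)$ are supported on prime powers, $b(n)\ll n^{\vartheta}$ for
some $\vartheta<\frac12$, and
\begin{equation}\label{eq:RS}
\sum_{n\le x}\frac{\abs{b(n)}^2(\log n)^2}{n}\ll(\log x)^2\qquad(x\ge2).
\end{equation}
\item[(ii)] There are integers $d\ge1$ (the degree) and $m_0\ge0$, a real $q>0$ and complex
$\mu_j$ with $\Re\mu_j>-1$ such that
$$
\xi(s)=(s(1-s))^{m_0}q^{s/2}\prod_{j=1}^d\Gamma\Big(\frac{s+\mu_j}{2}\Big)\,L(s)
$$
is entire of order $1$ and is a constant multiple of $\overline{\xi(1-\bar s)}$.
\end{enumerate}
For $z\in\mathbb C$ we write
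$$
L(s)^z=\sum_{n\ge1}\frac{f_z(n)}{n^s},\qquad \Lambda_L(n)=b(n)\log n,\qquad
V(T)=\sum_{n\le T}\frac{\abs{b(n)}^2}{n}.
$$
In the standard examples $V(T)=\kappa\log\log T+O(1)$ for some $\kappa>0$. One expects
\begin{equation}\label{eq:expect}
\mathcal V_{f_z}(\alpha,\beta)\asymp\frac{e^{\abs z^2V(T)}}{T}
\qquad\text{and}\qquad
\mathcal V_{\Lambda_L}(\alpha,\beta)\asymp\frac{(\log T)^2}{T},
\end{equation}
except that the first variance is smaller for large $\alpha$ when $L^z$ is itself an
$L$-function. Precise conjectures are given in \cite{GR,KRRR} for positive powers of
$\zeta(s)$, and in \cite{BKS} for $\Lambda_L$.

Most of what is known concerns $\zeta(s)$ and is conditional. On the Riemann hypothesis,
Goldston and Gonek \cite{GG} showed that $\mathcal V_\Lambda(\alpha,\alpha+2)\asymp(\log T)^2/T$
(see \cite{CCCM} for refinements). Milinovich and Ng \cite{MN}, assuming also that the zeros
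are simple, proved $\sum_{0<\gamma\le T}\abs{\zeta'(\rho)}^{-2}\gg T$, which is the counterpart
of the lower bound for $\mathcal V_\mu$ on the side of the zeros. For small $\alpha$ one can use
the distribution of $f$ in residue classes, as in \cite{GY}, but that method does not reach
intervals longer than $\sqrt x$.

For large $\alpha$ the problem asks for the mean square, over a range of length $T$, of a
Dirichlet polynomial all of whose terms have $n\ge T^\alpha$. The mean value theorem gives no
lower bound for it. The explicit formula is hard to use, since zeros may cluster or lie off the
critical line, and they are in general branch points of $L^z$. In high degree there are, moreover,
no zero density estimates near the critical line and no sharp upper bounds for moments.

We show that none of this information is needed for the lower bounds in \eqref{eq:expect}.

\begin{thm}\label{thm:main}
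Let $L\in\mathcal S$ have degree $d$, and let $\varepsilon>0$. Suppose that $z\in\mathbb C$
satisfies, for some $C_z>0$,
\begin{equation}\label{eq:z}
\abs{mz-n}\ge e^{-C_zm}\qquad\text{for all integers } m\ge1,\ n\ge0 .
\end{equation}
Then there is an $\alpha_0>0$ such that, for every $\alpha\ge\alpha_0$ and all sufficiently
large $T$,
$$
\mathcal V_{f_z}(\alpha,\alpha+d+\varepsilon)\gg_\alpha\frac{e^{\abs z^2V(T)}}{T}.
$$
Here $M$ may be any smooth function, possibly depending on $T$, with
$x^jM^{(j)}(x)\ll_jx^2$ for all $j\ge0$.
\end{thm}

The corresponding result for $\Lambda_L$ is Theorem~\ref{thm:second} in
Section~\ref{sec:second}. We are not aware of an earlier unconditional lower bound of the
expected order for large $\alpha$, in any of these cases.

\begin{rmk}
Condition \eqref{eq:z} holds for every $z\notin[0,\infty)$, for every irrational algebraic $z$,
and for almost every real $z$. Some such condition is necessary. If $L=\zeta^m$ and $z=1/m$,
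then $f_z=1$, and the variance about $x/T$ is $O(T^{-\alpha})$.
\end{rmk}

\begin{rmk}
We prove lower bounds only, and we need the average over a range $X\le x\le XT^{d+\varepsilon}$.
We do not prove Conjecture~\ref{conj}, and we obtain nothing for a prescribed range $[X,2X]$.
\end{rmk}

The two theorems have the following consequences.

\begin{cor}\label{cor:zeta}
\begin{enumerate}
\item[(a)] Let $K$ be a number field, and write $1/\zeta_K(s)=\sum\mu_K(n)n^{-s}$. Let $\kappa$
be the number of Galois orbits on ordered pairs of complex embeddings of $K$. There is a
$C_K>0$ such that, for $\alpha>0$, $\beta\ge\alpha+C_K$ and $T$ sufficiently large,
$$
\mathcal V_{\mu_K}(\alpha,\beta)\gg_K(\beta-\alpha)\frac{(\log T)^\kappa}{T}.
$$
\item[(b)] For all $\alpha,\varepsilon>0$ and $T$ sufficiently large, we have
$\mathcal V_\Lambda(\alpha,\alpha+1+\varepsilon)\gg_{\alpha,\varepsilon}(\log T)^2/T$.
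\end{enumerate}
\end{cor}

For $K=\mathbb Q$, part (a) agrees with Conjecture~\ref{conj} up to an absolute constant.

\begin{cor}\label{cor:pi}
Let $L(s)=L(s,\pi)$, where $\pi$ is a unitary cuspidal representation of
$\operatorname{GL}_d(\mathbb A_{\mathbb Q})$ and $d\ge2$. Let $\varepsilon>0$. For $\alpha$ and
then $T$ sufficiently large,
$$
\mathcal V_{\Lambda_L}(\alpha,\alpha+d+\varepsilon)\gg_\alpha\frac{(\log T)^2}{T}.
$$
If $\pi$ satisfies Hypothesis H of Rudnick--Sarnak \cite{RS}, as it does when $d\le4$
\cite{Kim,RS}, then also
$\mathcal V_{f_z}(\alpha,\alpha+d+\varepsilon)\gg_\alpha(\log T)^{\abs z^2}/T$ for every $z$
satisfying \eqref{eq:z}.
\end{cor}

The corollaries are proved in Section~\ref{sec:cor}. Constants, implied or named, may depend on
$L$, $z$ and $\varepsilon$. They depend on $\alpha$ only when a subscript says so. We always take
$T$ large in terms of all fixed parameters.

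\section{SETUP AND PLAN OF PROOF}

Put
$$
\delta=\min(\varepsilon/4,1/10),\qquad \ell=\delta\log T,\qquad \nu_n=\frac{\log n}{\ell},
\qquad A=\frac\alpha\delta,\qquad B=A+\frac d\delta+3 .
$$
Fix a smooth $\phi:\mathbb R\to[0,1]$ which equals $1$ on $(-\infty,\frac12]$, vanishes on
$[1,\infty)$, and satisfies the Gevrey bounds $|\phi^{(j)}|\le C^jj^{3j/2}$. Let
$\Phi(w)=-\int\phi'(\nu)e^{\nu w}d\nu$, so that $\Phi(0)=1$. Repeated integration by parts and
Perron's formula give
\begin{equation}\label{eq:Phi}
\Phi(w)\ll\exp\big(\max(\Re w,0)-\abs w^{1/2}\big),\qquad
\phi(\nu)=\frac1{2\pi i}\int_{(c)}e^{-\nu w}\Phi(w)\frac{dw}{w}\quad(c>0).
\end{equation}

Let $f$ be an arithmetic function with $\sum\abs{f(n)}n^{-3/2}\ll1$. Until
Section~\ref{sec:second} we take $f=f_z$. For real $t$ we use the local variable $w$ given by
$s=\frac12+it+w/\ell$, and define the Dirichlet polynomials
$$
P_t(w)=\sum_n\frac{b(n)\phi(\nu_n)}{n^s},\qquad
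S_t(w)=\sum_n\frac{f(n)\phi(\nu_n-A)}{n^s},
$$
$$
D_t(w)=\sum_n\frac{f(n)\big(\phi(\nu_n-B)-\phi(\nu_n-A)\big)}{n^s}.
$$
The last one is supported on $T^\alpha\le n\le T^{\alpha+d+\varepsilon}$. We measure its size near
$t$ by
$$
\mathcal D(t)=\int_{-\infty}^\infty\abs{D_t(iy)}e^{-\abs y^{1/3}}\,dy .
$$

Let $C_0$ be a large constant. We call $t\in[T,2T]$ \emph{good} if
\begin{equation}\label{eq:good}
\abs{P_t'(w)}\le C_0\frac{(1+\abs w)^{1/4}}{1+\Re w}\qquad\text{whenever }\Re w\ge0,
\end{equation}
and write $\mathcal G$ for the set of good $t$. Integrating along the polygon
$0,\,R,\,R+i\Im w,\,w$ with $R=1+\abs w$, we find that
\begin{equation}\label{eq:osc}
P_t(w)-P_t(0)\ll(1+\abs w)^{1/3}\qquad(t\in\mathcal G,\ \Re w\ge0).
\end{equation}
Since $P_t(\ell)\ll1$, it follows that $P_t(0)\ll\ell^{1/3}$ for good $t$.

Theorem~\ref{thm:main} is the combination of the next three lemmas.

\begin{lem}\label{lem:transfer}
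We have
$$
\int_T^{2T}\mathcal D(t)^2\,dt\ll T^2\,\mathcal V_f(\alpha,\alpha+d+\varepsilon)+1 .
$$
\end{lem}

\begin{lem}\label{lem:good}
Let $z$ be any complex number. If $C_0$ is sufficiently large, then
$$
\int_{\mathcal G}\big|e^{zP_t(0)}\big|^2\,dt\gg Te^{\abs z^2V(T)} .
$$
\end{lem}

\begin{lem}\label{lem:point}
Suppose that \eqref{eq:z} holds and that $\alpha$ is sufficiently large. Then, for every
$t\in\mathcal G$,
$$
\mathcal D(t)\gg_\alpha\big|e^{zP_t(0)}\big| .
$$
\end{lem}

The first two lemmas are proved in Section~\ref{sec:mean}, and involve no zeros. The main point is
Lemma~\ref{lem:point}, proved in Section~\ref{sec:point}. The function $L^z$ solves the equation
$LY'-zL'Y=0$. At height $T$, the coefficients of this equation behave like Dirichlet polynomials
of length about $T^d$ (cf.\ \cite{BF}). So if the longer block $D_t$ is small, then the initial
segment $S_t$ nearly solves the equation too. It then stays close to $L^z$ along a loop which
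encloses $m\ge1$ zeros of $L$. Its winding number on this loop is close to $mz$, and is also a
non-negative integer, which contradicts \eqref{eq:z}. Zeros off the critical line can make $L$
large and weaken these estimates. In that case we put the loop around the zero responsible. There
$D_t$ has gained more than $L$ has cost.

Several ingredients are adapted from earlier work. Lemma~\ref{lem:size} is a variant of Selberg's
method of the abscissa $\sigma_{x,t}$ \cite{Sel} and of Soundararajan's upper bound for
$\log\abs\zeta$ \cite{Sou}. Zeros are used to force M\"obius sums or mollifier errors to be large
by Pintz \cite{Pin} and Radziwi\l\l\ \cite{Rad}. Comparing a fractional power with its truncation
through a single-valued auxiliary function goes back to Heath-Brown \cite{HB}. Gun, Kumar and
Thakur \cite{GKT} combined that device with the short Dirichlet polynomial weights of Heap and
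Soundararajan \cite{HS}, in order to avoid twisted moments. Our proof of Lemma~\ref{lem:good} uses
such a weight for the same purpose.

\section{PROOFS OF LEMMAS \ref{lem:transfer} AND \ref{lem:good}}\label{sec:mean}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
We have $D_t(iy)=D_{t+y/\ell}(0)\ll T^{O_\alpha(1)}$. By the Cauchy--Schwarz inequality, it
therefore suffices to bound $\int_{T/2}^{3T}\abs{D_t(0)}^2dt$.

Let $s=\frac12+it$ with $T/2\le t\le3T$. Put $g(v)=\phi(v/\ell-B)-\phi(v/\ell-A)$, let
$\Delta(x)$ be the difference inside the modulus in the definition of $\mathcal V_f$, and set
$$
I_j(s)=\int_0^\infty\Delta(x)g^{(j)}(\log x)x^{-s-1}\,dx .
$$
Integration by parts shows that $M$ contributes less than any fixed power of $1/T$. With
$\tau=\log(1+1/T)$, the rest of $I_j(s)$ equals
$$
\sum_n\frac{f(n)}{n^s}\int_0^\tau g^{(j)}(\log n-v)e^{sv}\,dv .
$$
Let $\omega(s)=\int_0^\tau e^{sv}dv$. For $j<J$, Taylor's theorem shows that the inner integral is
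$$
\sum_{k<J-j}\frac{(-1)^k}{k!}\omega^{(k)}(s)g^{(j+k)}(\log n)+O_J(T^{j-J-1}).
$$
We have $\abs\omega\asymp1/T$ on the disc of radius $T/10$ about $s$. Hence
$$
c_j(s):=\frac{(-1)^j}{j!}\Big(\frac1\omega\Big)^{(j)}(s)\ll_jT^{1-j}.
$$
Leibniz's rule for $\omega\cdot(1/\omega)=1$ now gives, for $J$ large in terms of $\alpha$,
$$
D_t(0)=\sum_{j<J}c_j(s)I_j(s)+O(1/T).
$$
By Plancherel's theorem,
$\int\abs{I_j(\frac12+it)}^2dt\ll_j\mathcal V_f(\alpha,\alpha+d+\varepsilon)$. The terms with
$j\ge1$ carry an extra factor $1/T$. The lemma follows, with a constant independent of $\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:good}]
Put $v_p=\sum_{k\ge1}k^2\abs{b(p^k)}^2p^{-k}$. We use \eqref{eq:RS} for bounded $k$ and
$b(n)\ll n^\vartheta$ for large $k$, and get $\sum_{p\le x}v_p(\log p)^2\ll(\log x)^2$.
Consequently
\begin{equation}\label{eq:vp}
\sum_{x<p\le x^2}v_p\ll1,\qquad \sum_{p\le x}v_p\log p\ll\log x,\qquad
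\sum_pv_pp^{\vartheta-1/2}\ll1 .
\end{equation}
Let the $X_p$ be independent and uniformly distributed on the unit circle. Consider any
$Y_p=\sum_{k\ge1}y(p^k)p^{-k/2}X_p^k$ with $\abs{y(n)}\le\abs{zb(n)}$. Then
$Y_p\ll p^{\vartheta-1/2}$ and $\E Y_p=\E Y_p^2=0$, so that
\begin{equation}\label{eq:local}
\log\E\big|e^{Y_p}\big|^2=\E\abs{Y_p}^2+O(v_pp^{\vartheta-1/2}).
\end{equation}

Write $e^{zP_t(w)}=\sum c(n)n^{-s}$, where $c$ is multiplicative, and define
$$
\mathcal N(t)=\sum_n\frac{c(n)\phi(\nu_n)}{n^{1/2+it}}
=\frac1{2\pi i}\int_{(1)}e^{zP_t(w)}\Phi(w)\frac{dw}w .
$$
By \eqref{eq:Phi} and \eqref{eq:osc}, we have $\mathcal N(t)\ll|e^{zP_t(0)}|$ on $\mathcal G$.
It thus suffices to show that $\int_{\mathcal G}\abs{\mathcal N}^2\gg Te^{\abs z^2V(T)}$.

We first integrate over all of $[T,2T]$. Take $y(n)=zb(n)\phi(\nu_n)$, and regard $Y_p$ as a
function on the unit disc. Comparing the Dirichlet integrals of $e^{Y_p}$ and $Y_p$ gives
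$\sum_kk\abs{c(p^k)}^2p^{-k}\ll v_p$. Give the $x$-smooth integers the weights $\abs{c(n)}^2/n$.
By \eqref{eq:vp}, the weighted mean of $\log n$ is $O(\log x)$. If $\log x$ is a small constant
times $\ell$, then at least half of the total weight lies on $n\le e^{\ell/2}$. By
\eqref{eq:local} the total weight is $\gg e^{\abs z^2V(x)}$, and $V(x)=V(T)+O(1)$ by
\eqref{eq:RS}. The mean value theorem for Dirichlet polynomials gives
\begin{equation}\label{eq:Nlow}
\int_T^{2T}\abs{\mathcal N(t)}^2dt\gg Te^{\abs z^2V(T)} .
\end{equation}

Next we claim that, uniformly for $u=\Re w\ge-1$,
\begin{equation}\label{eq:Nup}
\int_T^{2T}\abs{\mathcal N(t)}^2\abs{(2+u)P_t'(w)}^{12}dt\ll Te^{\abs z^2V(T)} .
\end{equation}
The polynomial $\mathcal N(t)P_t'(w)^6$ has length at most $T^{7/10}$. Put
$h_p=(2+u)\nu_pe^{-(2+u)\nu_p}$. The coefficient of $p^{-k(1/2+it)}$ in $(2+u)P_t'(w)$ is
$\ll h_pk\abs{b(p^k)}$. We apply the mean value theorem and replace all coefficients by these
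majorants. The left side of \eqref{eq:Nup} is then
$$
\ll T\,\E\Big[\prod_{p\le e^\ell}\big|e^{Y_p}\big|^2\,\Big|\sum_{p\le e^\ell}Q_p\Big|^{12}\Big],
\qquad Q_p=h_p\sum_k\frac{k\abs{b(p^k)}}{p^{k/2}}X_p^k,
$$
where now $y(n)=\abs{zb(n)}\phi(\nu_n)$. By \eqref{eq:local}, the product has expectation
$\ll e^{\abs z^2V(T)}$. Use it, normalized, as a probability density. The $Q_p$ remain independent
and bounded. Their means are $O(h_pv_p)$ and their second moments are $O(h_p^2v_p)$. The first
estimate in \eqref{eq:vp} gives $\sum_ph_pv_p\ll1$. So the twelfth moment of $\sum Q_p$ is
bounded, which proves \eqref{eq:Nup}.

Finally, let
$$
\mathcal B(t)=\iint_{u\ge-1}\frac{\abs{(2+u)P_t'(u+iy)}^{12}}{(1+\abs{u+iy})^3}\,du\,dy .
$$
By \eqref{eq:Nlow} and \eqref{eq:Nup}, there is a constant $C$ such that the set where
$\mathcal B(t)\le C$ carries at least half of the integral in \eqref{eq:Nlow}. On this set
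\eqref{eq:good} holds with a suitable $C_0$, by the sub-mean value inequality for
$\abs{P_t'}^{12}$ on discs of radius $1$.
\end{proof}

\section{PROOF OF LEMMA \ref{lem:point}}\label{sec:point}

Fix $t\in\mathcal G$ and drop it from the notation. With $s=\frac12+it+w/\ell$, put
$$
G(w)=L(s),\qquad \Xi(w)=\xi(s),\qquad F(w)=\sum_nf(n)n^{-s}.
$$
Primes denote derivatives in $w=u+iy$. The zeros $w_\rho$ of $\Xi$ satisfy
$\abs{\Re w_\rho}\le\ell/2$ and are symmetric under $w\mapsto-\bar w$. In the box
$\abs u,\abs y\le T$ they are exactly the zeros of $G$, and Stirling's formula gives
\begin{equation}\label{eq:stirling}
\Re\frac{(\Xi/G)'}{\Xi/G}(w)=\frac d{2\delta}+o(1)
\end{equation}
there. Let $\eta$ be the least number $\ge1$ such that
$$
\abs{\Re w_\rho}\le\eta+\abs{\Im w_\rho}^{1/3}\quad\text{for all zeros},
$$
and put $h(y)=\eta+\abs y^{1/3}$. We know only that $\eta\le\ell/2$. All constants below are
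independent of $\eta$.

\begin{lem}\label{lem:size}
There is a constant $C_1$ such that the following hold for $\abs u,\abs y\le T$.
\begin{enumerate}
\item[(a)] If $u\ge C_1h(y)$, then $G(w)\ne0$ and $\log G(w)=P(0)+O(u)$, the logarithm being
continued from the right.
\item[(b)] We have $\log\abs{G(w)}\le\Re P(0)+O(\abs u+h(y))$.
\item[(c)] The function $G$ has a zero of modulus $O(\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u\ge12h(y)$. Write a zero as $w_\rho=a+i(y+c)$, and put $r=(u^2+c^2)^{1/2}$. Then
\begin{equation}\label{eq:cone}
\abs a\le h(y)+\abs c^{1/3}\le\frac u6+\frac{\abs c}3\le\frac r2,
\end{equation}
so that $\abs{w-w_\rho}\asymp r$. Moreover,
$$
\Re\Big(\frac1{w-w_\rho}+\frac1{w+\bar w_\rho}\Big)
=\frac{2u(r^2-a^2)}{\abs{w-w_\rho}^2\abs{w+\bar w_\rho}^2}\asymp\frac u{r^2}.
$$
By Hadamard's factorization (see \cite[Theorem 5.6]{IK}), it follows that
\begin{equation}\label{eq:had}
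\Re\frac{\Xi'}{\Xi}(w)=\sum_\rho\Re\frac1{w-w_\rho}\asymp\Sigma,
\qquad\text{where}\quad\Sigma=\sum_\rho\frac u{r^2}.
\end{equation}

By \eqref{eq:Phi},
$$
P'(w)=\frac1{2\pi i}\int_{(2\ell)}\frac{G'}G(w+v)\Phi(v)\frac{dv}v .
$$
Move the contour to a line which corresponds to a fixed $\Re s\in[-2,-1]$ and avoids the trivial
zeros. By \eqref{eq:Phi}, the new integral, the pole at $s=1$ and the trivial zeros contribute
$O(u^{-3})$. Hence
$$
P'(w)=\frac{G'}G(w)+\sum_\rho\frac{\Phi(w_\rho-w)}{w_\rho-w}+O(u^{-3}).
$$
Since $\Re(w_\rho-w)\le r^{1/3}$, each term of the sum is $O(r^{-4})$. Therefore
\begin{equation}\label{eq:logder}
\frac{G'}G(w)=P'(w)+O\big(u^{-3}(1+\Sigma)\big).
\end{equation}
Also $P'(w)\ll u^{-1/4}$ by \eqref{eq:good}, because $\abs y\le u^3$. Comparing
\eqref{eq:stirling}, \eqref{eq:had} and \eqref{eq:logder}, we see that
\begin{equation}\label{eq:Sigma}
\Sigma\asymp1\qquad\text{for }C_1h(y)\le u\le T,
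\end{equation}
if $C_1\ge12$ is large enough. We integrate \eqref{eq:logder} from $T+iy$, where $\log G$ and $P$
are bounded, and get $\log G(w)=P(w)+O(1)$. Part (a) now follows from \eqref{eq:osc}.

For (b), let $u$ be arbitrary, and put $u_0=\max(\abs u,C_1h(y))$ and $w_0=u_0+iy$. By
\eqref{eq:cone} at the point $w_0$,
$$
\abs{w_0-w_\rho}^2\abs{w_0+\bar w_\rho}^2-\abs{w-w_\rho}^2\abs{w+\bar w_\rho}^2
=(u_0^2-u^2)(u_0^2+u^2+2c^2-2a^2)\ge0 .
$$
Multiplying over the zeros gives $\abs{\Xi(w)}\le\abs{\Xi(w_0)}$. By \eqref{eq:stirling},
$\log\abs{G(w)}\le\log\abs{G(w_0)}+O(u_0)$, and (b) follows from (a).

For (c), take $y=0$ and $u=C_1\eta$. If $u\le R\le T$, then \eqref{eq:Sigma} at the point $R$ gives
$$
\sum_{\abs c>R}\frac u{u^2+c^2}\le\frac{2u}R\sum_\rho\frac R{R^2+c^2}\ll\frac uR .
$$
The full sum is $\gg1$, so some zero has $c\ll\eta$. Its real part is then $O(\eta)$ as well.
\end{proof}

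We now choose a zero $w_*=u_*+iy_*$ with $u_*\ge0$. If $\eta>1$, we take one with $u_*=h(y_*)$,
which exists by the minimality of $\eta$. If $\eta=1$, we take one from Lemma~\ref{lem:size}(c).
Put $H=1+u_*$. In both cases
\begin{equation}\label{eq:H}
h(y_*)\ll H\le\ell .
\end{equation}

\begin{lem}\label{lem:path}
There are a circle $\mathcal C$ centred at $w_*$, of radius between $H/4$ and $H/2$, and a path
$\mathcal P$ with the following properties. The path starts at a point with
$3\ell\le u\ll\ell$, runs horizontally to the left until it meets $\mathcal C$, and then goes once
around $\mathcal C$. It avoids the zeros of $G$, and the continuous branch of $\log G$ along it
satisfies
$$
\log G(w)=P(0)+O(1+u).
$$
The number $m$ of zeros of $G$ inside $\mathcal C$ satisfies $1\le m\ll H$.
\end{lem}

\begin{proof}
By \eqref{eq:H}, we can fix $C_2\ge2$ such that Lemma~\ref{lem:size}(a) applies whenever
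$u\ge C_2H$ and $\abs{y-y_*}\le H$. Put $w_0=C_2H+iy_*$ and $R=2C_2H$. By Lemma~\ref{lem:size},
we have $\abs{G(w)/G(w_0)}\le e^{O(H)}$ for $\abs{w-w_0}\le4R$. Jensen's formula shows that the
zeros $w_1,\dots,w_J$ in $\abs{w-w_0}\le2R$ number $J\ll H$. In that disc write
$$
G(w)=G(w_0)e^{g(w)}\prod_{j\le J}\frac{w-w_j}{w_0-w_j},\qquad g(w_0)=0 .
$$
The product has modulus at least $1$ on $\abs{w-w_0}=4R$. So $\Re g\le O(H)$ by the maximum
principle, and $g\ll H$ for $\abs{w-w_0}\le R$ by the Borel--Carath\'eodory theorem.

By averaging, there are $r_0\in[H/4,H/2]$ and $y_0\in[y_*,y_*+H/8]$ with
$$
\sum_{j\le J}\log^+\frac H{\big|r_0-\abs{w_j-w_*}\big|}
+\sum_{j\le J}\log^+\frac H{\abs{y_0-\Im w_j}}\ll H .
$$
Let $\mathcal C$ have radius $r_0$, and start $\mathcal P$ at $C_2H+3\ell+iy_0$. While
$u\ge C_2H$, the estimate for $\log G$ is Lemma~\ref{lem:size}(a). On the rest of $\mathcal P$ we
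have $\log\abs{G/G(w_0)}=O(H)$ by the choice of $r_0$ and $y_0$, and each $\arg(w-w_j)$ changes by
$O(1)$. So $\log G=P(0)+O(H)$ there. This suffices, because $1+u\ge H/2$ on $\mathcal P$.
\end{proof}

The next lemma shows that $S$ nearly solves the differential equation of $G^z$. It holds for every
$\alpha>0$.

\begin{lem}\label{lem:E}
Let $E=GS'-zG'S$, and let $K$ be fixed. For $-1\le u\le\ell^2$ and $\abs y\le\ell^4$, we have
$$
E(w)\ll_\alpha\big|e^{P(0)}\big|\,\mathcal D(t)\,\exp\big(-Au+O(\abs u+h(y))\big)+T^{-K}.
$$
\end{lem}

\begin{proof}
For a Dirichlet series $Y$, let $[Y]_a$ denote the series obtained on multiplying the $n$-th
coefficient by $\phi(\nu_n-a)$. By \eqref{eq:Phi},
\begin{equation}\label{eq:trunc}
[Y]_a(w)=\frac1{2\pi i}\int_{(2\ell)}Y(w+v)e^{av}\Phi(v)\frac{dv}v .
\end{equation}
Put $\mathcal E(Y)=GY'-zG'Y$. Since $\mathcal E(F)=0$, the series
$E+\mathcal E(D)=-\mathcal E(F-S-D)$ is supported on $\nu_n\ge B$. Also $\mathcal E(D)$ is
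supported on $\nu_n\ge A$. Hence
\begin{equation}\label{eq:key}
[E]_{B-1}=-\big([\mathcal E(D)]_{B-1}-[\mathcal E(D)]_{A-1}\big).
\end{equation}
We evaluate both sides by \eqref{eq:trunc}. We may truncate at $\abs{\Im v}=\sqrt T$ and then
move the remaining segment horizontally. By \eqref{eq:Phi} and the polynomial growth of $L$, the
errors so made are smaller than any power of $1/T$. The pole of $L$ is not met.

On the left side, move the segment to $\Re(w+v)=-J\ell$, where $J$ is a large constant. The pole at
$v=0$ gives $E(w)$. On the new segment $\Re s=\frac12-J$. There $G,G'\ll_JT^{dJ+1}$ by the
functional equation, and $S,S'\ll_\alpha e^{(A+1)(J+1)\ell}$. The remaining integral is therefore
$$
\ll_{\alpha,J}T^{O_\alpha(1)}\exp\Big(J\ell\Big(\frac d\delta+A+1-(B-1)\Big)\Big)
=T^{O_\alpha(1)-\delta J}.
$$
This is $O(T^{-K-1})$ if $J$ is large enough.

On the right side of \eqref{eq:key} the kernel is $(e^{(B-1)v}-e^{(A-1)v})\Phi(v)/v$, which is
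entire. Moving to $\Re v=0$, we conclude that
\begin{equation}\label{eq:Econv}
E(w)\ll\int_{-\sqrt T}^{\sqrt T}\abs{\mathcal E(D)(w+iy')}e^{-\abs{y'}^{1/2}}dy'+T^{-K}.
\end{equation}

Next, $D=[D]_{B+1}-[D]_{A-1}$. Here we move the whole line to $\Re v=-u$. For $u\ge-2$ and all
real $y$, this gives
\begin{equation}\label{eq:D}
D(u+iy)\ll e^{-(A-1)u}\int_{-\infty}^\infty\abs{D(iy')}e^{-\abs{y-y'}^{1/2}}dy'
\ll e^{-(A-1)u+\abs y^{1/3}}\mathcal D(t).
\end{equation}
We insert \eqref{eq:D} and Lemma~\ref{lem:size}(b) into \eqref{eq:Econv}, bounding $D'$ and $G'$ by
Cauchy's estimate on circles of radius $1$. Since $h(y+y')\le h(y)+\abs{y'}^{1/3}$, the resulting
integral over $y'$ is bounded. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:point}]
Continue $G^{-z}$ along the path $\mathcal P$. We have
$$
(SG^{-z})'=E\,G^{-z-1}.
$$
On $\mathcal P$ we have $h(y)\ll H\ll1+u$ and $y\ll\ell^3$. Also $G^{-z-1}\ll T^{O(1)}$ there, by
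Lemma~\ref{lem:path}. So Lemmas~\ref{lem:path} and~\ref{lem:E}, with $K$ large, give
$$
(SG^{-z})'(w)\ll_\alpha\lambda\,e^{-(A-C)u}+T^{-3\alpha},\qquad
\text{where}\quad\lambda=\mathcal D(t)\big|e^{-zP(0)}\big|
$$
and $C$ is independent of $\alpha$. At the starting point $\Re s\ge\frac72$, so that
$SG^{-z}=1+O(T^{-2\alpha})$ there. Recall that $u\ge H/2-1$ on $\mathcal P$, and that
$T^{-\alpha}\le e^{-AH}$. If $A$ is large enough, integration along the path shows that
$$
\abs{SG^{-z}-1}\le\big(C_\alpha\lambda+o(1)\big)e^{-AH/4}\qquad\text{on }\mathcal P .
$$

Suppose that $C_\alpha\lambda\le\frac14$. Then $S$ does not vanish on $\mathcal C$, and the
principal logarithm of $SG^{-z}$ has modulus at most $e^{-AH/4}$ along $\mathcal P$. Let $n\ge0$ be
the number of zeros of the entire function $S$ inside $\mathcal C$. Going around $\mathcal C$
changes this logarithm by $2\pi i(n-mz)$. Hence
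$$
\abs{mz-n}\le\pi^{-1}e^{-AH/4}.
$$
Since $1\le m\ll H$, this contradicts \eqref{eq:z} once $A$ exceeds a constant. Therefore
$\lambda\gg_\alpha1$, as required.
\end{proof}

\section{THE M\"OBIUS AND VON MANGOLDT FUNCTIONS}\label{sec:second}

For $1/L$ and $L'/L$ the differential equation can be replaced by an algebraic one. For $1/L$ this
removes the dependence of the constant on $\alpha$.

\begin{thm}\label{thm:second}
Let $L$, $\varepsilon$ and $M$ be as in Theorem~\ref{thm:main}. There is an $\alpha_0>0$ such that,
for $\alpha\ge\alpha_0$ and $T$ sufficiently large,
$$
\mathcal V_{f_{-1}}(\alpha,\alpha+d+\varepsilon)\gg\frac{e^{V(T)}}T
\qquad\text{and}\qquad
\mathcal V_{\Lambda_L}(\alpha,\alpha+d+\varepsilon)\gg_\alpha\frac{(\log T)^2}T .
$$
\end{thm}

We take $f=f_{-1}$ or $f=-\Lambda_L/\ell$, so that $GF=1$ or $GF=G'$ respectively. The other
notation is unchanged.

\begin{lem}\label{lem:E2}
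For these two choices of $f$, the bound of Lemma~\ref{lem:E} holds for $E=GS-GF$, with an implied
constant independent of $\alpha$.
\end{lem}

\begin{proof}
Put $\mathcal E(Y)=GY$. Then $E+\mathcal E(D)=-G(F-S-D)$, so \eqref{eq:key} still holds. Since $GF$
is $1$ or $G'$, the function $E$ has the same continuation, and obeys the same bound on
$\Re s=\frac12-J$, as before. Thus \eqref{eq:Econv} holds. The constants in \eqref{eq:Econv} and
\eqref{eq:D} involve $A$ and $B$ only through $B-A=d/\delta+3$, and $D'$ no longer occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Let $t\in\mathcal G$. If $f=f_{-1}$, then $E(w_*)=-1$. By Lemma~\ref{lem:E2} and \eqref{eq:H},
$$
1\ll\big|e^{P(0)}\big|\,\mathcal D(t)\,e^{-(A-C)u_*}.
$$
As $u_*\ge0$, we get $\mathcal D(t)\gg|e^{-P(0)}|$ whenever $A\ge C$. Lemma~\ref{lem:transfer} and
Lemma~\ref{lem:good} with $z=-1$ give the first bound.

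If $f=-\Lambda_L/\ell$, then $E/G=S-G'/G$. Since $S$ is entire, Lemmas~\ref{lem:path}
and~\ref{lem:E2} give
\begin{equation}\label{eq:prime}
2\pi\le2\pi m=\Big|\oint_{\mathcal C}\frac EG\,dw\Big|
\ll_\alpha\mathcal D(t)\,e^{(C-A/2)H}+o(1).
\end{equation}
So $\mathcal D(t)\gg_\alpha1$ whenever $A\ge2C$. By Lemma~\ref{lem:good} with $z=0$, the set
$\mathcal G$ has measure $\gg T$. Lemma~\ref{lem:transfer}, with the main term $-M/\ell$, gives
the second bound.
\end{proof}

\section{PROOFS OF COROLLARIES}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:zeta}]
(a) The function $\zeta_K$ has degree $d=[K:\mathbb Q]$ and satisfies $\abs{b(n)}\le d$. So it lies
in $\mathcal S$ (see \cite[Chapter 5]{IK}). For unramified $p$, the coefficient $b(p)$ is the number
of embeddings fixed by Frobenius. Chebotarev's theorem and Burnside's lemma give
$V(T)=\kappa\log\log T+O(1)$. Take $\varepsilon=1$ and $C_K=2(\alpha_0+d+1)$. Then $[\alpha,\beta]$
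contains $\gg_K\beta-\alpha$ non-overlapping intervals of length $d+1$ to the right of $\alpha_0$.
We apply the first bound of Theorem~\ref{thm:second} to each of them, and add.

(b) Selberg \cite{Sel} proved that $\zeta(s)$ has $O(T^{1-(\sigma-1/2)/4}\log T)$ zeros with real
part greater than $\sigma$ and ordinate in $[0,3T]$, uniformly for $\sigma\ge\frac12$. Let $\eta_0$
be a positive integer. If $\eta>\eta_0$ at a point $t\in[T,2T]$, then there is a zero $\rho$ with
$a=\ell(\Re\rho-\frac12)>\eta_0$ and $\abs{t-\Im\rho}\le a^3/\ell$. Such $t$ form a set of measure
$$
\ll T\sum_{j\ge\eta_0}j^3e^{-j/(4\delta)} .
$$
Hence, for a large constant $\eta_0$, the good $t$ with $\eta\le\eta_0$ have measure $\gg T$. For
these $t$ we choose $w_*$ by Lemma~\ref{lem:size}(c), so that \eqref{eq:H} holds with $H\ll1$. Then
\eqref{eq:prime} gives $\mathcal D(t)\gg_\alpha1$ for every $\alpha>0$, and
Lemma~\ref{lem:transfer} completes the proof.
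\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pi}]
Property (ii), and the bound $b(n)\ll n^\vartheta$ with $\vartheta=\frac12-\frac1{d^2+1}$, can be
found in \cite{RS}. Let $\Lambda_{\pi\times\tilde\pi}(n)$ denote the coefficients of
$-L'/L(s,\pi\times\tilde\pi)$. They are non-negative, and for unramified $p$ we have
$\Lambda_{\pi\times\tilde\pi}(p^k)=k^2\abs{b(p^k)}^2\log p$. Since $L(s,\pi\times\tilde\pi)$ has a
simple pole at $s=1$,
$$
\sum_{n\le x}\frac{\abs{b(n)}^2(\log n)^2}n
\ll1+\log x\sum_n\frac{\Lambda_{\pi\times\tilde\pi}(n)}{n^{1+1/\log x}}\ll(\log x)^2 .
$$
Thus $L(s,\pi)\in\mathcal S$, and Theorem~\ref{thm:second} gives the first assertion.

Hypothesis H states that $\sum_p\abs{\Lambda_L(p^k)}^2p^{-k}<\infty$ for each $k\ge2$. It implies
that $V(T)=\log\log T+O(1)$ (see \cite{LWY}). The second assertion now follows from
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
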